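\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title{\bf Shilnikov cycles and strange attractors in a simple
one-parameter family of generalized Lorenz-like systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Chen, Lu and Chen observed numerically that the system
$\dot x=-x-y$, $\dot y=-x+ry-xz$, $\dot z=-0.1z+xy$ passes from
Lorenz-like to Chen-like chaos as $r$ increases. This paper proves,
without computer assistance, that its two saddle-foci are joined by a
Shilnikov heteroclinic cycle at some $r_*\in(1/3,7/10)$. The system has
Smale horseshoes for all $r$ near $r_*$, and strange attractors for a set
of values of $r$ of positive Lebesgue measure. The same conclusions hold
for the Chen system with $a=35$, $c=28$ and some value of its third
parameter in $(0,3)$. They also hold for the Chen and L\"u systems
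whenever that parameter is sufficiently small and $c$ is suitably chosen.
The main tool is an explicit Lyapunov function on a half-space, which
forces the stable manifold of one saddle-focus to be captured by the other.
\end{abstract}

\section{Introduction}

The Lorenz system \cite{Lorenz}, the Chen system \cite{ChenUeta} and the
L\"u system \cite{LuChen} all have the generalized Lorenz form
\cite{CelChen}
\begin{equation}\label{gls}
\left\{\begin{array}{l}
\dot x=a(y-x)\\
\dot y=dx+cy-xz\\
\dot z=-b_0z+xy,
\end{array}\right.
\end{equation}
with $a,b_0>0$. They correspond to $c=-1$, $d=c-a$ and $d=0$,
respectively. The classical Chen parameters are $(a,b_0,c)=(35,3,28)$.

In 2011, Wang, Chen, Lu and Chen \cite{WCLC} introduced the family
\begin{equation}\label{family}
\left\{\begin{array}{l}
\dot x=-x-y\\
\dot y=-x+ry-xz\\
\dot z=-0.1z+xy.
\end{array}\right.
\end{equation}
Reversing the signs of $y$ and $z$ gives (\ref{gls}) with $a=d=1$,
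$b_0=0.1$ and $c=r$. They determined the local stability of the
equilibria. Their main finding, that the attractor is chaotic and changes
from Lorenz-like to Chen-like as $r$ goes from $0.05$ to $0.7$, rests on
simulations.

The usual explanation of Chen-like chaos is a Shilnikov connection
\cite{Shil} between the two nonzero equilibria. Zhou, Tang and Chen
\cite{ZTC} claimed such a connection for the Chen system by a series
expansion, and their method was widely reused. Algaba,
Fern\'andez-S\'anchez, Merino and Rodr\'iguez-Luis have shown that the
method is invalid \cite{Algaba}.

The established analytic results concern the real saddle at the origin.
Homoclinic orbits to it were found by shooting
\cite{HastingsTroy,XChen,Leonov}. Belykh, Barabash and Suroegina \cite{BBS}
recently obtained infinitely many twisted ones, in a normal form covering
(\ref{gls}). Ovsyannikov and Turaev \cite{OT} proved the existence of a
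Lorenz attractor near a degenerate homoclinic butterfly of that normal
form. Horseshoes at prescribed parameters have been found with the help of
computers; see \cite{MSW} and its references for the Lorenz system, and
\cite{ChengYang} for the Chen system. To our knowledge, there is no valid
proof of a Shilnikov connection between the saddle-foci of (\ref{family}),
or of the Chen or L\"u system.

Three questions therefore arise:
\begin{enumerate}
\item Does system (\ref{family}) have a Shilnikov cycle in the range where
the transition was observed?
\item Does it have strange attractors for a set of parameters of positive
measure?
\item Does the same mechanism operate in the Chen and L\"u systems? For
these the product $a_{12}a_{21}=ad$, used to classify (\ref{gls}), is
negative and zero, whereas for (\ref{family}) it is positive.
\end{enumerate}

All three are answered affirmatively, in Theorems \ref{thm:cycle},
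\ref{thm:chaos} and \ref{thm:chen}. The proof is a shooting argument in the
spirit of Wa\.zewski \cite{Waz} and of \cite{HastingsTroy,Leonov}, applied in
backward time to the stable manifold of a saddle-focus. The difficulty is
that the borderline orbit might approach a periodic orbit, the origin or
infinity. The function (\ref{L}) below excludes all of these. Every
numerical inequality in the paper can be checked by hand.

\section{The generalized family and a shooting criterion}

\subsection{Normal form and symmetry}

Assume $c\le a$ and $c+d>0$, and put
\[
\lambda=1-\frac ca,\qquad \rho=\frac{c+d}{a},\qquad b=\frac{b_0}{a}.
\]
Eliminate $y$, and measure $t$, $x$, $z$ in the units $1/a$,
$\sqrt{b_0(c+d)}$, $c+d$. System (\ref{gls}) becomes
\begin{equation}\label{nf}
\ddot x+\lambda\dot x+\rho(z-1)x=0,\qquad \dot z=b(x^2+x\dot x-z).
\end{equation}
For system (\ref{family}), $(\lambda,\rho,b)=(1-r,\,1+r,\,0.1)$.

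As in the normal form of \cite{BBS}, introduce $w$ by
\[
z=kw+\kappa x^2,\qquad \kappa=\frac b2,\quad k=1-\kappa,
\qquad\mbox{so that}\qquad \dot w=b(x^2-w).
\]
The flow commutes with the reflection $(x,\dot x,z)\mapsto(-x,-\dot x,z)$.
Its nonzero equilibria are $E_\pm$, where $x=\pm1$ and $z=w=1$.

\subsection{Equilibria and admissible parameters}

Let $\mu$ be the positive root of $\mu^2+\lambda\mu=\rho$, and put
\[
P=\mu+\lambda,\qquad \beta=\lambda+b,\qquad m=\frac{2b\beta}{\rho}.
\]
Thus $\mu P=\rho$. The first standing assumption is
\begin{equation}\label{H1}
\beta<1,\qquad m\le1,\qquad P\le\frac53,\qquad
\beta\Big[\lambda+\frac{5b}{2}+\Big(1-\frac m2\Big)\mu\Big]\le\rho .
\tag{H1}
\end{equation}

A number $-s$ is an eigenvalue at $E_\pm$ exactly when
\[
f(s):=s(s-\lambda)(s-b)-b\rho(2-s)=0 .
\]
By (\ref{H1}), $f(\beta)=b(\beta\lambda+\beta\rho-2\rho)<0<f(2)$, so $f$ has
a root $\sigma\in(\beta,2)$. The other two eigenvalues have sum
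$\sigma-\beta$ and product $2b\rho/\sigma$. They are not real, because
$\sigma(\sigma-\beta)^2\le\sigma(\sigma-\lambda)(\sigma-b)<2b\rho$. Hence
$E_\pm$ are saddle-foci, with eigenvalues
\begin{equation}\label{eig}
-\sigma,\qquad \omega_1\pm i\omega_2,\qquad 0<2\omega_1=\sigma-\beta<\sigma .
\end{equation}

Parameters are called {\it admissible\/} if they satisfy (\ref{H1}) and
\begin{gather}
5b\le\sigma\le1,\qquad \sigma(\sigma+\lambda)\le2\mu^2,\tag{H2}\label{H2}\\
\Big(\frac{\sigma}{\sigma-b}\Big)^2e^{b/\mu}
+\frac b\rho\Big(2P+\beta+\frac{\beta P}{\mu}\Big)<2 .\tag{H3}\label{H3}
\end{gather}
This is assumed in the rest of the section.

\subsection{A Lyapunov function on a half-space}

For $x>0$ put $p=\dot x/x$. Then
\[
\dot x=px,\qquad \dot p=\rho-\rho z-p^2-\lambda p,\qquad
\dot z=bx^2(1+p)-bz .
\]
With $K=2\beta/(m+2)$, define
\begin{equation}\label{L}
L=x^m\Big[\rho z^2-z\Big(2\rho+2bp-\frac m2p^2\Big)+bx^2(K+2p+p^2)\Big].
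\end{equation}
Differentiate $L$ along the flow. The terms in $z^2$ and $x^2z$ cancel. In
$x^{-m}\dot L$, the coefficients of $z$ and of $bx^2$ are, respectively,
\begin{gather*}
(b-mp)\Big(2\rho+2bp-\frac m2p^2\Big)-(2b-mp)(\rho-p^2-\lambda p),\\
(m+2)p(K+2p+p^2)-(1+p)\Big(2\beta p+\Big(2-\frac m2\Big)p^2\Big).
\end{gather*}
By the choice of $m$ and $K$, both are divisible by $p^2$, and
\begin{equation}\label{Ldot}
\begin{split}
\dot L=x^mp^2\Big\{&z\Big[2b-m\Big(\lambda+\frac{5b}2\Big)
-m\Big(1-\frac m2\Big)p\Big]\\
&+bx^2\Big[2(1-\beta)+\frac m2(5+3p)\Big]\Big\}.
\end{split}
\end{equation}
Consider the region
\[
\mathcal R=\{x>0,\ w\ge0,\ -P\le p\le\mu\},
\]
in which $z\ge\kappa x^2>0$. By (\ref{H1}), the first square bracket in
(\ref{Ldot}) is nonnegative on $\mathcal R$ and the second is positive.
Hence $\dot L\ge0$ on $\mathcal R$, with equality only where $p=0$.

Two boundary values of $L$ will be needed. On the edge $p=\mu$, $w=0$, one
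has $bx^2=2z$, and therefore
\begin{equation}\label{edge}
x^{-m}L=\rho z^2+z\Big[2\mu(2-\beta)+\frac m2\mu^2+2K\Big]>0 .
\end{equation}
On $p=0$,
\begin{equation}\label{h}
L\ge h(x):=x^m(bKx^2-\rho).
\end{equation}
Since $h'(x)=2b\beta x^{m-1}(x^2-1)$, the function $h$ increases for $x\ge1$.

\subsection{The stable manifold of $E_-$}

Let $\Gamma$ be the branch of the one-dimensional manifold $W^s(E_-)$ on
which $x>-1$ near $E_-$. It is followed in backward time $\tau=-t$. With
$S=x_\tau$,
\begin{equation}\label{back}
S_\tau=\lambda S-\rho(z-1)x,\qquad w_\tau=b(w-x^2),\qquad
z_\tau=b(z-x^2+xS).
\end{equation}
For $x>0$ one has $p=-S/x$ and $p_\tau=p^2+\lambda p+\rho(z-1)$.

\medskip\noindent{\it From $E_-$ to the plane $x=0$.}
Put
\[
\xi=1+x,\quad u=1-\xi,\quad Y=1-x^2=\xi(2-\xi),\quad \Omega=w-1,
\]
and $Z=\rho(z-1)=\rho(k\Omega-\kappa Y)$. While $S>0$,
\begin{equation}\label{xi}
S_\xi=\lambda+\frac{Zu}{S},\qquad \Omega_\xi=\frac{b(\Omega+Y)}{S}.
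\end{equation}
Define the constants
\[
\alpha=\frac{2b}{\sigma-b},\quad \delta=\frac{b}{2\sigma-b},\quad
\zeta=\sigma(\sigma-\lambda),\quad
\gamma=\rho\Big(\frac{k\alpha^2}{4}+\kappa\Big).
\]
The equation $f(\sigma)=0$ says that $\zeta=\rho(k\alpha-2\kappa)$. By
(\ref{H2}), $2b\le\alpha\le1/2$ and $k\ge0.9$. Thus
$k\alpha(1-\alpha/4)\ge3\kappa$, which means $\gamma\le\zeta$.

We claim that on $\Gamma$, for $0<\xi\le1$,
\begin{equation}\label{box}
\frac{\sigma Y}{2}\le S\le\sigma\xi,\qquad
\alpha\xi-\delta\xi^2\le\Omega\le\alpha\xi+\frac{\alpha^2\xi^2}{4}.
\end{equation}
Since $\delta\le\alpha/2$, every point of this box satisfies
$\zeta Y/2\le Z\le\zeta\xi+\gamma\xi^2$. On its four faces:
\begin{itemize}
\item if $S=\sigma\xi$, then
$S_\xi\le\lambda+(\zeta+\gamma\xi)(1-\xi)/\sigma\le\sigma$;
\item if $S=\sigma Y/2$, then
$S_\xi\ge\lambda+(\sigma-\lambda)u\ge\sigma u$;
\item on the lower face for $\Omega$,
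$\Omega_\xi\ge b(\alpha+2-(\delta+1)\xi)/\sigma=\alpha-2\delta\xi$;
\item on the upper face for $\Omega$,
\[
\Omega_\xi\le\frac{2b}{\sigma}\Big(1+\frac{\alpha+\alpha^2\xi/4}{2-\xi}\Big)
\le\frac{2b}{\sigma}\Big(1+\frac\alpha2+\frac{\alpha(2+\alpha)}4\xi\Big)
=\alpha+\frac{\alpha^2\xi}{2}.
\]
\end{itemize}
The field points weakly inward on every face, so the box is invariant as
$\xi$ increases, by the standard comparison theorem for locally Lipschitz
systems \cite{Walter}. Take solutions that start in the box at $\xi=1/n$,
and pass to a convergent subsequence. The limit lies in the box for all
$\xi\in(0,1]$, so it tends to $E_-$ in forward time. It is therefore
$\Gamma$, and the claim follows.

Let $S_0,w_0,z_0$ be the values on $\Gamma$ at $x=0$. Integrating
$(S^2)_\xi=2\lambda S+2Zu$ and using (\ref{box}) gives
\begin{equation}\label{cross}
S_0^2\le\lambda\sigma+\frac\zeta3+\frac\gamma6,\qquad
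1+\alpha-\delta\le w_0\le\Big(\frac{\sigma}{\sigma-b}\Big)^2,\qquad z_0>1 .
\end{equation}
In particular $S_0^2\le\sigma(\sigma+\lambda)/2\le\mu^2$.

\medskip\noindent{\it From the plane $x=0$ to $\mathcal R$.}
After the crossing, $p$ increases from $-\infty$. As long as $p\le-P$ and
$x\le1$, the variable $w$ increases, so $z\ge z_0>1$. Then
$Px\le S<\mu+\lambda x$, which keeps $x<1$. Also
$p_\tau\ge p^2+\lambda p\ge p^2\mu/P$.

Hence $p$ reaches $-P$ at a time $\tau_0$ at most $1/\mu$ after the
crossing. At that time $x^2<z\le w\le w_0e^{b/\mu}$. Since $K\le\beta$,
$P\le2$ and $mP^2/2=b\beta P/\mu$, it follows from (\ref{H3}) that
\begin{equation}\label{entry}
x^{-m}L\le z\Big[\rho(z-2)+2bP+\frac{b\beta P}{\mu}+b\beta\Big]<0
\qquad\mbox{at }\tau=\tau_0 .
\end{equation}

\subsection{Three types of parameters}

On the faces $p=-P$ and $p=\mu$ of $\mathcal R$ one has $p_\tau=\rho z>0$.
On the face $w=0$ one has $w_\tau=-bx^2<0$. Thus $\Gamma$ enters
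$\mathcal R$ at $\tau_0$ and cannot leave through $p=-P$. While it stays in
$\mathcal R$, it satisfies $L\le L(\tau_0)<0$, so by (\ref{edge}) it cannot
reach the edge $p=\mu$, $w=0$.

Moreover, $L\ge x^m(\rho z^2-Cz)$ on $\mathcal R$ for some constant $C$.
So $L\le L(\tau_0)$ bounds $z$ and $x$ from above, and keeps $x$ away from
zero. Each admissible parameter is therefore of exactly one of three types:
\begin{itemize}
\item {\it inner\/}: $\Gamma$ first leaves $\mathcal R$ through $p=\mu$,
with $w>0$;
\item {\it outer\/}: $\Gamma$ first leaves $\mathcal R$ through $w=0$,
with $p<\mu$;
\item {\it captured\/}: $\Gamma$ stays in a compact subset of $\mathcal R$
for all $\tau\ge\tau_0$.
\end{itemize}
The first two types are open, since the exits are transversal and $\Gamma$
depends continuously on the parameters.

In the captured case, $L$ is constant on the limit set of $\Gamma$ as
$\tau\to\infty$. By (\ref{Ldot}), $p\equiv0$ on this invariant set, which
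forces $z=1$ and then $x=1$. So $\Gamma$ runs from $E_+$ to $E_-$ in forward
time. Together with its mirror image it forms a heteroclinic cycle. In view
of (\ref{eig}), we call it a {\it Shilnikov cycle}.

There is a simple test for the outer type. Suppose that, before leaving
$\mathcal R$, the orbit $\Gamma$ passes a point with $x>1$, $S>0$ and
\begin{equation}\label{test}
\rho(z-1)^2+z\Big(\frac{2bS}{x}+\frac{mS^2}{2x^2}\Big)<bS(2x-S).
\end{equation}
This says that $L<h(x)$. Afterwards $L$ decreases, and $h(x)$ increases as
long as $S>0$. By (\ref{h}), $S$ cannot vanish in $\mathcal R$. Hence $p$
stays negative and $x$ keeps increasing, so the parameter is outer.

Since an interval is connected, this analysis proves the following result.

\begin{theorem}\label{thm:shoot}
Consider a continuous path of admissible parameters that starts at an outer
parameter and ends at an inner one. At the first point of the path that is
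not outer, system {\rm(\ref{nf})} has a Shilnikov cycle between $E_+$ and
$E_-$. Each of its two connecting orbits crosses $x=0$ exactly once.
\end{theorem}

\section{A Shilnikov cycle in the one-parameter family}\label{sec:cycle}

Now take $(\lambda,\rho,b)=(1-r,\,1+r,\,0.1)$, so that $k=0.95$ and
$\kappa=0.05$. Here
\[
f(s)=s^3-(1.1-r)s^2+0.2s-0.2(1+r).
\]
Evaluating $f$ gives $0.882<\sigma<0.883$ at $r=1/3$, and
$0.744<\sigma<0.745$ at $r=0.7$.

\subsection*{Case 1: {\rm every $r\in[1/3,0.7]$ is admissible}}

At $r=1/3$ one has $\beta=23/30$, $m=0.115$, $\mu=(\sqrt{13}-1)/3>0.868$ and
$P<1.536$. The left side of the last inequality in (\ref{H1}) is less than
$1.331<4/3$.

As $r$ increases, $\rho$ and $\mu$ increase, while $\beta$, $m$ and $P$
decrease. On the interval, $d\mu/dr<0.83$, $\mu<1.17$ and $|dm/dr|<0.24$.
So the square bracket in (\ref{H1}) has derivative less than
$-1+0.83+0.15<0$, and (\ref{H1}) holds throughout.

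Since $f(s)$ is affine in $r$ and has a single real root,
$0.744<\sigma<0.883$ throughout. Then
$\sigma(\sigma+\lambda)<1.37<2\mu^2$, which gives (\ref{H2}). The two terms
in (\ref{H3}) are less than $1.5$ and $0.4$.

\subsection*{Case 2: {\rm $r=1/3$ is outer}}

Here $\lambda=2/3$ and $\rho=4/3$. By (\ref{cross}), $S_0<0.82$ and
$z_0>1.13$.

\medskip\noindent{\it Step 1: sharper bounds at $x=0$.}
For $0<\xi\le1$ put $\theta=\sigma-\lambda$ and $G=Z-\theta S$. By
(\ref{back}),
\[
G_\tau=(b-\theta u)G+b\rho\,\xi(1+u)
-S\big[\theta(\lambda-b)+u(b\rho+\theta^2)\big].
\]
We have
\[
b\rho(1+u)\ge\sigma\big[\theta(\lambda-b)+u(b\rho+\theta^2)\big].
\]
Indeed, both sides are affine in $u$, they agree at $u=1$ because
$f(\sigma)=0$, and at $u=0$ we have $\sigma\theta(\lambda-b)<0.11<b\rho$.
Since $S\le\sigma\xi$, it follows that $G_\tau\ge(b-\theta u)G$.

As $\tau\to-\infty$, $G=O(e^{\sigma\tau})$ with $\sigma>b$. Integrating from
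$-\infty$ therefore gives $G\ge0$. Now (\ref{xi}) yields
$S_\xi\ge\lambda+\theta u$, so
\[
S\ge\sigma(\xi-\xi^2/2)+\xi^2/3\ge0.882\xi-0.108\xi^2 .
\]
Consequently $H=\Omega-0.257\xi+0.044\xi^2$ satisfies
\[
H_\tau\le bH-\xi(0.000974-0.000972\xi+0.009504\xi^2)\le bH .
\]
The same argument gives $H\le0$. Thus $S_0\ge0.774$ and $w_0\le1.213$.

\medskip\noindent{\it Step 2: $0\le x\le1.16$.}
While $S>0$,
\begin{equation}\label{xeq}
S_x=\lambda-\frac{\rho(z-1)x}{S},\qquad w_x=\frac{b(w-x^2)}{S},\qquad
z_x=bx+\frac{b(z-x^2)}{S}.
\end{equation}
The bounds
\[
S\ge\underline S=0.774+\tfrac23x-0.17x^2,\qquad
w\le\overline w=1.213+0.19x-0.08x^2
\]
are preserved on this interval. On the face $w=\overline w$, use
$\overline w'\ge0$, $\underline S\ge0.77+0.45x$ and
\[
10\,\overline w'\,(0.77+0.45x)-(\overline w-x^2)=0.25-0.567x+0.36x^2>0 .
\]
On the face $S=\underline S$, use
\[
0.34\,\underline S-\rho(k\overline w+\kappa x^2-1)\ge0.06-0.014x-0.024x^2>0 .
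\]
At $x=1.16$ this gives $S^2>1.738$ and $w<1.326$.

\medskip\noindent{\it Step 3: $1.16\le x\le2.6$.}
Follow the orbit on this interval as long as $S\ge1$. While $z\ge1$,
equations (\ref{xeq}) give $z_x\ge0.1x$ for $x\le1$, and
$z_x\ge0.1x-0.1(x^2-1)$ for $x\ge1$. Hence
\[
z\ge1.13+0.05x^2-0.1(x^3/3-x+2/3)>1.07\qquad(1\le x\le2.6).
\]
So $z$ stays above $1$, and $S\le0.82+2x/3$. For $x\ge1.16$ it follows that
\[
w_x\le-\frac{0.1(x^2-1.326)}{0.82+2x/3}\le-0.147(x-1.16).
\]
The last step is the inequality $0.02x^2-0.0686x+0.072264>0$. Integration
gives
\[
z\le1.166+0.162x-0.0198x^2 .
\]

Put $I(x)=0.083x^2+0.054x^3-0.00495x^4$. This function is convex on the
interval, and $(S^2)_x\ge\frac43S-\frac83I'(x)$. Also
$I(2)-I(1.16)<0.498$ and $I(2.6)-I(2)<0.6$.

On $[1.16,2]$, as long as $S\ge1.3$, the function $S^2$ lies above a concave
function whose end values are at least $1.738$ and
$1.738+1.456-1.328=1.866$. Both exceed $1.3^2$, so $S>1.3$ on all of
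$[1.16,2]$. In the same way, on $[2,2.6]$ the end values are at least
$1.866$ and $1.866+0.8-1.6>1$, so $S>1$ there.

The orbit thus reaches $x=2.6$ inside $\mathcal R$, with $1<S<2.56$ and
$1<z<1.454$. There the left side of (\ref{test}) minus the right side is at
most
\[
0.1124S^2-0.408S+0.275 .
\]
This convex function is negative at $S=1$ and at $S=2.56$. So (\ref{test})
holds, and $r=1/3$ is outer.

\subsection*{Case 3: {\rm $r=0.7$ is inner}}

The argument is written so that it also covers the classical Chen
parameters, whose admissibility is checked in Section \ref{sec:chen}. The
constants are listed in Table \ref{tab}, and $x_1=1.15$.

\begin{table}[h]
\centering\small
\caption{Constants for the two inner parameters.}\label{tab}
\begin{tabular}{ccc}
\hline
 & System (\ref{family}), $r=0.7$ & Chen system, $(35,3,28)$\\
\hline
$(\lambda,\rho,b)$ & $(0.3,\ 1.7,\ 0.1)$ & $(0.2,\ 0.6,\ 3/35)$\\
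$\sigma$ & $(0.744,\ 0.745)$ & $(0.526,\ 0.527)$\\
$U$ & $0.68$ & $0.47$\\
$W(x)$ & $1.238+0.182x-0.05x^3$ & $1.299+0.236x-0.061x^3$\\
$\Pi(x)$ & $0.355+0.408x-0.299x^2-0.195x^3$ &
 $0.171+0.188x-0.145x^2-0.086x^3$\\
$\max_{[0,x_1]}\Pi$ & $<0.461$ & $<0.219$\\
$U_1$ & $0.364$ & $0.255$\\
$D$ & $0.52$ & $0.17$\\
$x_2$ & $1.28$ & $1.35$\\
$2bU_1(x_2^2-x_1^2)/D$ & $<0.045$ & $<0.13$\\
$W(x_1)-x_1^2$ & $>0.048$ & $>0.155$\\
\hline
\end{tabular}
\end{table}

By (\ref{cross}), $w_0\ge W(0)$ and $S_0^2\le\Pi(0)$. As long as $x\le x_1$,
$0<S<U$ and $w>x^2$, equations (\ref{xeq}) give
$w_x\ge b(W(0)-x^2)/U$. Hence $w\ge W(x)$, and
\[
S^2\le\Pi(0)+2\lambda Ux-2\rho\int_0^x\big(kW(s)+\kappa s^2-1\big)s\,ds
\le\Pi(x).
\]
On $[0,x_1]$ one has $W>x^2$ and $\Pi<U^2$. These bounds therefore persist
until $S=0$ or $x=x_1$.

Suppose that $x_1$ is reached with $S>0$. Then
$S\le\sqrt{\Pi(x_1)}\le U_1$. As long as $x\ge x_1$ and $w\ge x_1^2$, one has
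$z\ge x_1^2$, and so
\[
S_\tau\le\lambda U_1-\rho(x_1^2-1)x_1\le-D .
\]
This stage lasts at most $2U_1/D$, and during it
$x\le x_1+U_1^2/(2D)\le x_2$. So $w$ decreases by at most
$2bU_1(x_2^2-x_1^2)/D$. By the last two rows of the table, $w$ stays above
$x_1^2$, and the orbit returns to $x=x_1$ with $S\le0$.

In either case, $\Gamma$ reaches a point with $S\le0$, $w>x^2$ and $kw>1$,
and $w$ has remained positive. From then on, while $x>0$, the variable $x$
decreases and $w$ increases. Thus $p_\tau\ge\rho(kw-1)$ is bounded below by
a positive constant, and $p$ reaches $\mu$ with $w>0$. The parameter is
inner.

\medskip
The three cases and Theorem \ref{thm:shoot} give the first main result.

\begin{theorem}\label{thm:cycle}
There is $r_*\in(1/3,7/10)$ at which system {\rm(\ref{family})} has a
Shilnikov heteroclinic cycle between its two saddle-foci. Each connecting
orbit crosses the plane $x=0$ exactly once.
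\end{theorem}

\section{Horseshoes and strange attractors}\label{sec:chaos}

Consider any analytic path as in Theorem \ref{thm:shoot}, with parameter
$r$ and with its cycle at $r_*$. The cycle avoids the $z$-axis. After
mirror-image points are identified, it becomes a homoclinic loop to a single
saddle-focus $E$.

By a {\it strange attractor\/} we mean a compact invariant set in this
quotient whose basin has nonempty interior, and which contains a dense orbit
with a positive Lyapunov exponent. In the original space, that orbit and its
mirror image are together dense in the attractor.

Three published results are used.
\begin{enumerate}
\item[(a)] \cite{Shil}: in dimension three, suppose that a saddle-focus has
a homoclinic loop and that its complex eigenvalues are closer to the
imaginary axis than its real one. Then every neighborhood of the loop
contains suspended hyperbolic horseshoes.
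\item[(b)] \cite{IY}: near a hyperbolic equilibrium, a smooth family of
vector fields is, for each finite $l$, $C^l$-conjugate to a polynomial
family. The conjugacy is $C^l$ jointly in the parameter, and the nonlinear
monomials are resonant at the central parameter value.
\item[(c)] \cite{MV,Viana}: let a family of planar diffeomorphisms be
sufficiently $C^3$-close, jointly in the variables and the parameter, to
$(X,Y)\mapsto(1-MX^2,0)$ on $[-4,4]^2$, $M\in[1,3]$. Then it has a strange
attractor for a set of $M$ of positive measure.
\end{enumerate}

By (\ref{eig}) and (a), there are horseshoes at $r_*$. Each of them persists
for nearby $r$.

Attractors near saddle-focus loops are known in generic families
\cite{OS,Homburg}. Here we do not know that the loop splits with nonzero
speed, nor that the eigenvalues are nonresonant. We therefore carry out the
standard rescaling to the quadratic map \cite{PT} without these assumptions.

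\subsection{The return map}

Fix a large $l$. By (b), there are coordinates
$(v,\eta)\in\mathbb C\times\mathbb R$ near $E$ in which
\[
\dot v=(\omega_1+i\omega_2+F_1(N,r))\,v,\qquad
\dot\eta=(-\sigma+F_2(N,r))\,\eta .
\]
Here $F_1,F_2$ are polynomials in $N=|v|^{2q}\eta^{q'}$ that vanish at
$N=0$, and $q,q'$ are positive integers with $2q\omega_1=q'\sigma$ at $r_*$.
If no such integers exist, then $F_1=F_2=0$. After scaling, the loop leaves
through $|v|=1$ and returns through $\eta=1$. Put $\nu=\omega_2/\omega_1>0$
and $g=\sigma/\omega_1$. By (\ref{eig}), $g>2$.

Follow an orbit from $(v,1)$ to the cylinder $|v|=1$, using the logarithm of
the radius as time. Then $\ln N$ starts at $2q\ln|v|$ and has derivative
$2q-q'g+O(N)$, which is small for $r$ near $r_*$. So $N\le|v|$ throughout
the passage. The exit angle and height are
\begin{equation}\label{local}
\bar\varphi=\arg v-\nu\ln|v|+R_1,\qquad \bar\eta=|v|^ge^{R_2}.
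\end{equation}
The terms $R_i$ are functions of $(\ln|v|,r)$, given by integrals of $N$
times smooth functions. By the variational equations, the derivatives of
$\ln N$ grow at most polynomially in $|\ln|v||$. Hence the $R_i$ and their
derivatives tend to zero as $v\to0$.

The passage along the loop is a local diffeomorphism
$(\varphi,\eta)\mapsto v$. After an $r$-dependent shift of $\varphi$ and
rotation of $v$, it has the form
\begin{equation}\label{global}
v=\Delta(r)+ia_1(r)\varphi+a_2(r)\eta+O(\varphi^2+\eta^2).
\end{equation}
Here $a_1$ is real and nonzero, and $\Delta$ is the signed distance between
the stable and unstable manifolds.

These manifolds depend analytically on $r$. So $\Delta$ is an analytic
function times a nonvanishing factor of high finite smoothness. If
$\Delta(r)=0$ with $r$ near $r_*$, then $\Gamma$ stays close to the cycle,
on which $w>0$, and $r$ is not outer. Since $r_*$ is a limit of outer
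values, $\Delta$ does not vanish identically. It thus has a zero of some
finite order $j$ at $r_*$.

\subsection{Rescaling to the quadratic map}

On either side of $r_*$, put $\varepsilon=|\Delta|$ and use
$s=\ln\varepsilon$ as the parameter. Then $r-r_*$ and its derivatives in $s$
are $O(\varepsilon^{1/j})$. Set $\varphi=\Delta\psi/a_1$ and
$\eta=\varepsilon\chi$. Write $\nu_*=\nu(r_*)$, and fix
$2<g_2<g_1<g(r_*)$.

By (\ref{local}) and (\ref{global}), the branch of the return map with
winding index $n$ is
\begin{equation}\label{ret}
\bar\psi=\frac{a_1}{\Delta}\big[\Psi(\psi,\chi,s)-\nu_*s-2\pi n\big],\qquad
\bar\chi=O(\varepsilon^{g_1-1}).
\end{equation}
The estimate holds in $C^4$ for bounded $\psi$ and small $\chi$. As
$s\to-\infty$, the function $\Psi$ converges in $C^4$ to a function
$\Psi_0(\psi,\chi)$ with
\[
\Psi_0(\psi,0)=\mbox{const}+\arctan\psi-\frac{\nu_*}{2}\ln(1+\psi^2).
\]
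The latter has a nondegenerate critical point at $\psi=1/\nu_*$.

Consider the three equations $\bar\chi=\chi$, $\Psi_\psi=0$ and
$\bar\psi=\psi$. Multiply the third by $\Delta/a_1$, and substitute
$s=s'-2\pi n/\nu_*$. As $n\to\infty$, they converge in $C^1$ to
\[
\chi=0,\qquad \partial_\psi\Psi_0=0,\qquad \Psi_0=\nu_*s',
\]
which have a nondegenerate solution. So for large $n$ the three equations
have a solution $(\psi_n,\chi_n,s_n)$, and $\varepsilon_n=e^{s_n}\to0$. Put
\[
\psi=\psi_n+c_1\varepsilon_nX,\qquad \chi=\chi_n+\varepsilon_n^{g_2}Y,\qquad
s=s_n+c_2\varepsilon_n^2M .
\]
Taylor expansion of (\ref{ret}) gives, in $C^3$ on compact sets,
\begin{align*}
\bar X&=\pm a_1\Big[\frac{c_1}{2}\Psi_{\psi\psi}X^2
+\frac{c_2}{c_1}(\Psi_s-\nu_*)M\Big]
+O(\varepsilon_n+\varepsilon_n^{g_2-2}),\\
\bar Y&=O(\varepsilon_n^{g_1-g_2}).
\end{align*}
The coefficients $a_1$, $\Psi_{\psi\psi}$ and $\Psi_s-\nu_*$ are evaluated
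at $(\psi_n,\chi_n,s_n)$ and have nonzero limits. Hence, for suitable
nonzero constants $c_1$ and $c_2$, the return maps converge to
$(X,Y)\mapsto(M-X^2,0)$.

For $M\in[1,3]$, the substitution $X\mapsto MX$ brings this limit to the
form in (c). For $M$ near $0$, the limit has an attracting fixed point. For
each $n$ the change of parameter from $M$ to $r$ is a diffeomorphism, so it
preserves positivity of measure. This proves the second main result.

\begin{theorem}\label{thm:chaos}
Let $r_*$ be the value constructed in Theorem {\rm\ref{thm:cycle}}. Then:\\
{\rm(i)} for every $r$ in some neighborhood of $r_*$, system
{\rm(\ref{family})} has a hyperbolic horseshoe, and hence a compact
invariant set of positive topological entropy;\\
{\rm(ii)} every one-sided neighborhood of $r_*$ contains a set of positive
Lebesgue measure on which the system has a strange attractor;\\
{\rm(iii)} every one-sided neighborhood of $r_*$ contains an open interval
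on which the system has a stable periodic orbit.\\
The same holds along every analytic path that satisfies the hypotheses of
Theorem {\rm\ref{thm:shoot}}.
\end{theorem}

\section{Comparison with the Chen and L\"u systems}\label{sec:chen}

For the Chen system $\rho=1-2\lambda$, and for the L\"u system
$\rho=1-\lambda$. Two limiting regimes supply endpoints for the shooting.

\medskip\noindent{\it Small $b$ is outer.}
Fix $\lambda\in(0,1)$ and $\rho$, and suppose that all small $b$ are
admissible. As $b\to0$, one has $\sigma\to\lambda$. By (\ref{xi}) and
(\ref{box}), $\lambda\le S_0\le\sigma$ and $z_0=1+O(b)$. On every bounded
interval of $x\ge0$, equations (\ref{xeq}) then give $S=\lambda(1+x)+o(1)$
and $z=1+O(b)$. After division by $bS$, inequality (\ref{test}) tends to
\[
\frac2x+\frac{\lambda^2(1+x)}{\rho x^2}+\lambda(1+x)<2x .
\]
This holds for large $x$. So all sufficiently small $b$ are outer.

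\medskip\noindent{\it Admissible parameters with $\lambda=0$ are inner.}
The usual energy-type function
\[
V=\frac{S^2}{2}+\frac\rho4\big[(x^2-1)^2-k(w-x^2)^2\big]
\]
satisfies $V_\tau=\lambda S^2-\frac12\rho kb(w-x^2)^2$ and vanishes at $E_-$.
For $\lambda=0$ it is therefore negative on $\Gamma$, so $w-x^2$ never
vanishes and stays positive. Then $w$ increases, $z\ge z_0>1$ after the
crossing of $x=0$, and $p$ reaches $\mu$ with $w>0$.

\medskip\noindent{\it The Chen system with $a=35$ and $c=28$.}
Here $\lambda=0.2$, $\rho=0.6$ and $0.681<\mu<0.682$. Let
$0<b\le3/35$. The equation $f(\sigma)=0$ can be written as
\[
\frac{\sigma(\sigma-\lambda)}{\rho(2-\sigma)}=\frac{b/\sigma}{1-b/\sigma}.
\]
So $\sigma$ and $b/\sigma$ both increase with $b$, and it suffices to check
admissibility at $b=3/35$. There $\sigma<0.527$, $b/\sigma<0.163$ and
$m<0.09$. The left side of the last inequality in (\ref{H1}) is less than
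$0.32$, condition (\ref{H2}) holds, and the two terms in (\ref{H3}) are less
than $1.62$ and $0.35$.

The path is therefore admissible. It is outer for small $b$. It is inner at
$b=3/35$, by Case 3 of Section \ref{sec:cycle}.

\medskip\noindent{\it Both systems with small $b$.}
Let $\lambda\in[0,1/5]$. Then $0.68<\mu\le1$ and $P\le1.2$. The equation
$f(\sigma)=0$ gives $(\sigma-\beta)^3\le2b\rho$ and
$\sigma^3\ge b\rho(2-\sigma)$. Thus $\sigma-\lambda\to0$ and $b/\sigma\to0$
as $b\to0$, uniformly in $\lambda$. Since $\lambda<\mu$, the conditions
(\ref{H1})--(\ref{H3}) hold on the whole interval once $b$ is small. The
endpoint $\lambda=1/5$ is then outer, and $\lambda=0$ is inner.

\medskip
Theorems \ref{thm:shoot} and \ref{thm:chaos} now yield the third main result.

\begin{theorem}\label{thm:chen}
{\rm(i)} The Chen system with $a=35$ and $c=28$ has a Shilnikov cycle
between its saddle-foci for some $b_0\in(0,3)$.\\
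{\rm(ii)} Whenever $b_0/a$ is sufficiently small, the Chen system and the
L\"u system each have a Shilnikov cycle for some $c\in(4a/5,a)$.\\
In both cases, conclusions {\rm(i)--(iii)} of Theorem {\rm\ref{thm:chaos}}
hold with $r$ replaced by the varying parameter, $b_0$ or $c$.
\end{theorem}

\section{Concluding remarks and future research}

\subsection{Concluding remarks}

The questions of the Introduction have the following answers.
\begin{enumerate}
\item System (\ref{family}) has a Shilnikov cycle at some $r_*\in(1/3,0.7)$.
This lies within the range where \cite{WCLC} observed the change from
Lorenz-like to Chen-like attractors.
\item The system has horseshoes on an open interval of parameters, and
strange attractors on a set of positive measure. Intervals with stable
periodic orbits accumulate at $r_*$ as well.
\item One and the same criterion produces these cycles for $a_{12}a_{21}$
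positive, zero and negative. So this sign does not decide whether Shilnikov
chaos occurs. The change that the argument detects is geometric: it is the
way in which the stable manifold of one saddle-focus leaves the region around
the other.
\end{enumerate}

\subsection{Future research}

Several matters are not settled here.
\begin{enumerate}
\item The value $r_*$ is only located in an interval. Its uniqueness is not
proved, and the chaotic neighborhood of $r_*$ is not explicit.
\item The strange attractors obtained lie in a thin neighborhood of the
cycle. It is not proved that the large attractors seen in simulations are
chaotic.
\item The classical Chen parameters $(35,3,28)$ are of inner type, so they
carry no connection of the kind constructed here. Connections that cross
$x=0$ several times would require following $\Gamma$ after it leaves
$\mathcal R$.
\end{enumerate}

\end{document}
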